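\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}

\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\bbr}{\mathbb{R}}

\title{An elementary classification of the CCR flows of modules over a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a pointed, spanning, closed convex cone in $\bbr^{d}$. Arjunan and Sundar proved that the cocycle conjugacy class of the CCR flow of a $P$-module determines the multiplicity, and determines the module up to translation. We give a short proof which works in every dimension $d \geq 1$ and needs no result from the theory of $E_0$-semigroups. The main step identifies the factorisable states on Fock space by changing signs in a product of two Weyl expectations.
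\end{abstract}
\noindent {\bf AMS Classification No. :} {Primary 46L55; Secondary 46L99.}

\tableofcontents

\section{Introduction}

CCR flows are the basic examples in the theory of $E_0$-semigroups of Powers and Arveson \cite{Arveson}. Over the half-line they are classified by a single number. Over a cone there are many more of them \cite{ASS}, and Arjunan and Sundar \cite{AS} classified those which come from translations on an invariant closed set. The purpose of this paper is to give an elementary proof of their theorem. This introduction contains the definitions, the statement, and a comparison with the earlier proofs.

Throughout, $d \geq 1$ and $P \subset \bbr^{d}$ is a closed convex cone with $P-P=\bbr^{d}$ and $P \cap -P=\{0\}$. We fix an interior point $a$ of $P$. Hilbert spaces are separable, and inner products are linear in the second variable. For a unitary $U$ we write $Ad(U)(T)=UTU^{*}$.

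An \emph{$E_0$-semigroup over $P$} is a family $\alpha=\{\alpha_x\}_{x \in P}$ of normal unital $*$-endomorphisms of $B(\clh)$ such that $\alpha_x \circ \alpha_y=\alpha_{x+y}$ and each map $x \mapsto \alpha_x(T)$ is weakly continuous. An \emph{$\alpha$-cocycle} is a strongly continuous family of unitaries with $u_{x+y}=u_x\alpha_x(u_y)$. Two $E_0$-semigroups $\alpha$ and $\beta$ are \emph{cocycle conjugate} if there are a unitary $U$ between their Hilbert spaces and an $\alpha$-cocycle $\{u_x\}_{x \in P}$ such that
\begin{equation}
\label{cocycle conjugacy}
Ad(Uu_x) \circ \alpha_x=\beta_x \circ Ad(U) \qquad (x \in P).
\end{equation}
They are \emph{conjugate} if this can be achieved with $u_x=1$ for all $x$.

Let $\Gamma(\clh)$ be the symmetric Fock space over $\clh$. We identify $\clh$ with its one-particle subspace. The following standard facts, which can be found in \cite{KRP}, are all that we need about it.
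\begin{enumerate}
\item[(F1)] The exponential vectors $e(v)=\sum_{n \geq 0}v^{\otimes n}/\sqrt{n!}$ are total, depend continuously on $v \in \clh$, and satisfy $\langle e(v)|e(w) \rangle=e^{\langle v|w \rangle}$.
\item[(F2)] The Weyl operators, defined by $W(f)e(v)=e^{-\|f\|^{2}/2-\langle f|v \rangle}e(f+v)$, are unitary and satisfy $W(f)W(g)=e^{-i\,\mathrm{Im}\langle f|g \rangle}W(f+g)$. Their linear span is $\sigma$-weakly dense in $B(\Gamma(\clh))$.
\item[(F3)] The rule $e(v \oplus w)=e(v) \otimes e(w)$ identifies $\Gamma(\clh \oplus \clk)$ with $\Gamma(\clh) \otimes \Gamma(\clk)$, and then $W(f \oplus g)=W(f) \otimes W(g)$.
\item[(F4)] For a contraction $S$, the operator $\Gamma(S)$ which acts as $S^{\otimes n}$ on the $n$-particle space satisfies $\Gamma(S)e(v)=e(Sv)$. If $S$ is the projection onto a subspace $\mathcal{L}$, then $\Gamma(S)$ is the projection onto $\Gamma(\mathcal{L})$.
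\end{enumerate}
The \emph{vacuum state} is $\omega(T)=\langle e(0)|Te(0) \rangle$. Thus $\omega(W(f))=e^{-\|f\|^{2}/2}$.

\begin{dfn}
A $P$-module is a non-empty closed set $A \subsetneq \bbr^{d}$ such that $A+P \subset A$.
\end{dfn}

Let $A$ be a $P$-module and let $\clk$ be a Hilbert space of dimension $k \in \{1,2,\dots\} \cup \{\infty\}$. We regard $\clh=L^{2}(A,\clk)$ as a subspace of $L^{2}(\bbr^{d},\clk)$, on which $\bbr^{d}$ acts by $(\tau_zf)(y)=f(y-z)$. For $x \in P$, the translation $\tau_x$ restricts to an isometry $V_x$ of $\clh$. Since $\Gamma(\clh)=\Gamma(\ker V_x^{*}) \otimes \Gamma(V_x\clh)$, there is a unique normal endomorphism $\alpha_x$ of $B(\Gamma(\clh))$ with
\[
\alpha_x(W(f))=W(V_xf) \qquad (f \in \clh),
\]
and its range is $1 \otimes B(\Gamma(V_x\clh))$. These endomorphisms form the \emph{CCR flow} $\alpha^{(A,k)}$. The result to be proved is Theorem 1.2 of \cite{AS}.

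\begin{thm}[Arjunan--Sundar]
\label{main theorem}
For $P$-modules $A_1,A_2$ and multiplicities $k_1,k_2 \in \{1,2,\dots\} \cup \{\infty\}$, the following conditions are equivalent.
\begin{enumerate}
\item[(1)] $\alpha^{(A_1,k_1)}$ and $\alpha^{(A_2,k_2)}$ are conjugate.
\item[(2)] $\alpha^{(A_1,k_1)}$ and $\alpha^{(A_2,k_2)}$ are cocycle conjugate.
\item[(3)] $k_1=k_2$, and $A_2=A_1+z$ for some $z \in \bbr^{d}$.
\end{enumerate}
\end{thm}

All the content is in $(2) \Rightarrow (3)$. For $d=1$ this is Arveson's classification by the index \cite{Arveson}. For $d \geq 2$ the proof in \cite{AS} computes gauge groups by means of distributions and groupoid $C^{*}$-algebras, and then tells them apart using representations of unitary groups.

Later proofs first show that a CCR flow determines the semigroup $V$ up to unitary equivalence. Sundar \cite[Theorem 5.2]{Sundar} deduced this from Arveson's theory of decomposable product systems. Srinivasan \cite{Srinivasan} found a much shorter argument, and it is the closest to ours. He recovers $V$ as an inductive limit of spaces of additively decomposable vectors in the product system. This needs an isomorphism which preserves the vacuum unit. He obtains one from a gauge cocycle and the classification of units \cite[Theorem 5.10]{ASS}, which in turn rests on the one-parameter theory. Sarkar and Sundar \cite[Section 5]{SS} gave another direct proof, valid for Lie semigroups, which also uses product systems, gauge cocycles and the one-parameter case. To pass from $V$ to the module, they replaced groupoids by a dilation argument.

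We keep the plan of recovering $V$ first, and we keep Srinivasan's description of the one-particle space, which is reproved as Lemma \ref{one particle}. The main simplification is Proposition \ref{factorisable}. It takes the place of the classification of units, and it lets us write down an intertwining unitary by the single formula (\ref{definition of Z}). As a result, no product systems, gauge cocycles or one-parameter results are used, and the case $d=1$ is proved together with the others. The statement of Proposition \ref{factorisable} is a form of the fact, going back to Araki and Woods \cite{AW}, that factorisable vectors are exponential. Our contribution is its short proof and the way it is applied. The idea of comparing a sum with a difference is familiar from the Kac--Bernstein characterisation of the normal law \cite{Kac}.

The paper is arranged as follows. Section 2 determines the factorisable states. Section 3 reads off $A$ and $k$ from $V$, without groupoids or dilations. Section 4 combines the two to prove Theorem \ref{main theorem}.

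\section{Factorisable states}

In this section $A$, $\clh$, $V$ and $\alpha$ are as in the introduction. The only geometry we need is a function which measures the height above the boundary of $A$ in the direction $a$.

\begin{lmma}
\label{height}
There is a continuous function $h:\bbr^{d} \to \bbr$ with the following properties.
\begin{enumerate}
\item[(1)] $A+ta=\{h \geq t\}$ and $h(y+ta)=h(y)+t$ for all $t \in \bbr$ and $y \in \bbr^{d}$.
\item[(2)] Every level set of $h$ has measure zero.
\item[(3)] For every $\phi \in L^{1}(\bbr^{d})$, $\int(-1)^{\lfloor nh(y) \rfloor}\phi(y)\,dy \to 0$ as $n \to \infty$.
\end{enumerate}
\end{lmma}
\textit{Proof.} As $a$ is interior to $P$, there is $C>0$ such that $v+sa \in P$ whenever $s \geq C\|v\|$. Consider the closed sets $I(y)=\{t \in \bbr:y-ta \in A\}$. From $A+P \subset A$ we get
\begin{equation}
\label{lipschitz}
t \in I(y), \quad s \leq t-C\|y-y'\| \quad \Longrightarrow \quad s \in I(y').
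\end{equation}
Taking $y \in A$ and $t=0$ shows that every $I(y')$ is non-empty. Taking $y' \notin A$ and $s=0$ shows that every $I(y)$ is bounded above. Taking $y=y'$ now gives $I(y)=(-\infty,h(y)]$ for a real number $h(y)$. This function satisfies (1), and $|h(y)-h(y')| \leq C\|y-y'\|$ by (\ref{lipschitz}).

For the rest, apply Fubini's theorem along the lines parallel to $a$. Each such line meets a level set in one point, which gives (2). On each such line $(-1)^{\lfloor nh \rfloor}$ is a square wave whose period tends to zero. Its integral against the indicator of an interval, and hence against any integrable function, tends to zero. Dominated convergence gives (3). \hfill $\Box$

\medskip
For $x \in P$, let $E_x=V_xV_x^{*}$, which is multiplication by $1_{A+x}$, and let $E_x^{\perp}=1-E_x$. Put
\[
\clh_x=E_x^{\perp}\clh, \qquad M_x=\alpha_x\big(B(\Gamma(\clh))\big)'=B(\Gamma(\clh_x)) \otimes 1.
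\]
The operators $W(f)$ with $f \in \clh_x$ span a $\sigma$-weakly dense subalgebra of $M_x$. Since $\clh_x \subset \clh_{x+y}$ and $M_x \subset M_{x+y}$, the unions
\[
\cld=\bigcup_{x \in P}\clh_x, \qquad M=\bigcup_{x \in P}M_x
\]
are a vector space and a $*$-algebra respectively. They are invariant under $V$ and $\alpha$, because $V_x\clh_y \subset \clh_{x+y}$ and $\alpha_x(M_y) \subset M_{x+y}$. For large $N$ we have $Na-x \in P$. So $\cld$ is the union of the spaces $\clh_{Na}=L^{2}(\{0 \leq h<N\},\clk)$, $N \geq 1$, and it is dense in $\clh$.

Call a linear functional $\varphi$ on $M$ a \emph{factorisable state} if, for each $x \in P$, it restricts to a normal state of $M_x$ and
\[
\varphi(ST)=\varphi(S)\varphi(T) \qquad (S \in M_x,\ T \in M \cap M_x').
\]
The vacuum state is factorisable, since $e(0)=e(0) \otimes e(0)$. The next proposition says that any other differs from it by a character.

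\begin{ppsn}
\label{factorisable}
Let $\varphi$ be a factorisable state, and define $\chi:\cld \to \mathbb{C}$ by
\[
\varphi(W(f))=\chi(f)\,\omega(W(f)).
\]
Then $\chi(f+g)=\chi(f)\chi(g)$ and $|\chi(f)|=1$ for all $f,g \in \cld$.
\end{ppsn}
\textit{Proof.} Write $F(f)=\varphi(W(f))$. Let $f,g \in \cld$, say $f,g \in \clh_{Na}$. Given $x \in P$, split $f=f'+f''$ with $f'=E_x^{\perp}f$ and $f''=E_xf$, and split $g$ in the same way. By (F3) and factorisability,
\[
F(g+f)F(g-f)=F(g'+f')\,F(g'-f')\,F(g''+f'')\,F(g''-f'').
\]
The right side is even in $f''$. So the left side is unchanged when $f$ is replaced by $(1-2E_x)f$. Make this replacement successively for $x=ja/n$, $1 \leq j \leq nN$. The outcome is
\begin{equation}
\label{signs}
F(g+f)F(g-f)=F(g+f_n)F(g-f_n), \qquad f_n=(-1)^{\lfloor nh \rfloor}f.
\end{equation}

We have $\|f_n\|=\|f\|$, and $f_n \to 0$ weakly by Lemma \ref{height}(3). In particular $\|g \pm f_n\|^{2} \to \|g\|^{2}+\|f\|^{2}$. For $v,w \in \clh$ it follows that
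\begin{align*}
\langle e(v)|W(g \pm f_n)e(w) \rangle
&=e^{-\|g \pm f_n\|^{2}/2-\langle g \pm f_n|w \rangle+\langle v|g \pm f_n+w \rangle}\\
&\longrightarrow e^{-\|f\|^{2}/2}\,\langle e(v)|W(g)e(w) \rangle.
\end{align*}
The operators $W(g \pm f_n)$ are unitary, so they converge $\sigma$-weakly to $e^{-\|f\|^{2}/2}W(g)$. They all lie in $M_{Na}$, where $\varphi$ is normal. Letting $n \to \infty$ in (\ref{signs}) therefore gives $F(g+f)F(g-f)=e^{-\|f\|^{2}}F(g)^{2}$. By the parallelogram law, this reads
\[
\chi(g+f)\chi(g-f)=\chi(g)^{2}.
\]
Since $\chi(0)=1$, the case $f=g$ shows that the right side equals $\chi(2g)$. Any two vectors in $\cld$ can be written as $g+f$ and $g-f$, so $\chi$ takes sums to products. Finally, $W(-f)=W(f)^{*}$ gives $|\chi(f)|^{2}=\chi(f)\chi(-f)=1$. \hfill $\Box$

\section{The intertwiner calculation}

From now on we have two $P$-modules $A_1,A_2$ with height functions $h_1,h_2$, and Hilbert spaces $\clk_1,\clk_2$ of dimensions $k_1,k_2$. The symbols $\clh,V_x,E_x,M_x,\dots$ refer to $(A_1,k_1)$, and the same symbols with a tilde refer to $(A_2,k_2)$. For a Borel set $S \subset \bbr^{d}$, multiplication by its indicator on either $\clh$ or $\widetilde{\clh}$ is denoted by $1_S$.

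\begin{ppsn}
\label{intertwiner}
If there is a unitary $Z:\clh \to \widetilde{\clh}$ with $ZV_x=\widetilde{V}_xZ$ for all $x \in P$, then $k_1=k_2$ and $A_2$ is a translate of $A_1$.
\end{ppsn}
\textit{Proof.} Write $z \in \bbr^{d}$ as $x-y$ with $x,y \in P$. Then $\langle f|\tau_zg \rangle=\langle V_yf|V_xg \rangle$ for $f,g \in \clh$, and $1_{A_1+z}=V_y^{*}V_xV_x^{*}V_y$ on $\clh$. The same formulas hold on $\widetilde{\clh}$. Hence, for every $z \in \bbr^{d}$,
\begin{equation}
\label{two relations}
\langle Zf|\tau_zZg \rangle=\langle f|\tau_zg \rangle, \qquad Z1_{A_1+z}=1_{A_2+z}Z.
\end{equation}

\emph{The multiplicity.} Choose a non-zero $g \in L^{2}(A_1)$ and an orthonormal basis $(\epsilon_j)$ of $\clk_1$. Let $\eta_j \in L^{2}(\bbr^{d},\clk_2)$ be the Fourier transform of $Z(g\epsilon_j)$. By Plancherel's theorem, the first relation in (\ref{two relations}) says that the integrable functions
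\[
p \mapsto \langle \eta_i(p)|\eta_j(p) \rangle \qquad \text{and} \qquad p \mapsto \delta_{ij}|\widehat{g}(p)|^{2}
\]
have the same Fourier transform. So they agree almost everywhere, simultaneously for the countably many pairs $i,j$. Thus for some $p$ the $\eta_j(p)$ are $k_1$ non-zero orthogonal vectors in $\clk_2$. This gives $k_1 \leq k_2$, and equality follows by symmetry.

\emph{The module.} Partition $\bbr^{d}$ into unit cubes. Since $Z \neq 0$, some pair of them satisfies $1_{Q_2}Z1_{Q_1} \neq 0$. Cut each cube of this pair into $2^{d}$ equal cubes, select a pair with the same property, and continue. The closures of the selected cubes shrink to points $p_1$ and $p_2$, and
\begin{equation}
\label{support}
1_{O_2}Z1_{O_1} \neq 0 \quad \text{for all open sets } O_1 \ni p_1,\ O_2 \ni p_2.
\end{equation}

We claim that $h_1(p_1+w)=h_2(p_2+w)$ for all $w \in \bbr^{d}$. Suppose the two numbers differ for some $w$. After adding a multiple of $a$ to $w$, one of them is positive and the other negative. By continuity, the indicator of $A_i-w$ then has a constant value $c_i$ on an open set $O_i \ni p_i$, with $c_1 \neq c_2$. The second relation in (\ref{two relations}) gives
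\[
c_1\,1_{O_2}Z1_{O_1}=1_{O_2}Z1_{A_1-w}1_{O_1}=1_{O_2}1_{A_2-w}Z1_{O_1}=c_2\,1_{O_2}Z1_{O_1},
\]
contrary to (\ref{support}). So the claim holds. As $A_i=\{h_i \geq 0\}$, it yields $A_1-p_1=A_2-p_2$. \hfill $\Box$

\section{Proof of the main theorem}

We shall construct a unitary between the two Fock spaces and restrict it to the one-particle spaces. The restriction is justified by the following lemma, whose idea is taken from \cite[Section 4]{Srinivasan}. It applies to either module, so we drop the subscripts.

\begin{lmma}
\label{one particle}
A vector $\xi \in \Gamma(\clh)$ lies in the one-particle space $\clh$ if and only if $\Gamma(E_x)\xi+\Gamma(E_x^{\perp})\xi=\xi$ for every $x \in P$.
\end{lmma}
\textit{Proof.} The operator $\Gamma(E_x)+\Gamma(E_x^{\perp})$ preserves each $n$-particle space. It acts there as $2$ if $n=0$ and as $1$ if $n=1$. Let $n \geq 2$, and regard the $n$-particle space as a subspace of $L^{2}(A^{n},\clk^{\otimes n})$. For $x=ta$, the operator multiplies by the indicator of the set of $(y_1,\dots,y_n)$ for which the heights $h(y_j)$ are either all $\geq t$ or all $<t$. A function which is fixed for every rational $t>0$ must therefore vanish almost everywhere outside $\{h(y_1)=h(y_2)\}$. That set is null by Lemma \ref{height}(2), so the function is zero. \hfill $\Box$

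\medskip
\noindent \textit{Proof of Theorem \ref{main theorem}.} If (3) holds, we may take $\clk_1=\clk_2$. Then $\tau_z$ restricts to a unitary $\clh \to \widetilde{\clh}$ which intertwines $V$ and $\widetilde{V}$, and $\Gamma(\tau_z)$ gives (1). The trivial cocycle gives $(1) \Rightarrow (2)$.

Assume (2). Write $\alpha=\alpha^{(A_1,k_1)}$ and $\beta=\alpha^{(A_2,k_2)}$, and let $U$ and $u_x$ be as in (\ref{cocycle conjugacy}). The isomorphism $\theta_x=Ad(Uu_x)$ carries the range of $\alpha_x$ onto the range of $\beta_x$, so it carries $M_x$ onto $\widetilde{M}_x$. The cocycle identity gives $\theta_{x+y}=\theta_x \circ Ad(\alpha_x(u_y))$, which agrees with $\theta_x$ on $M_x$. Hence there is a $*$-isomorphism $\theta:M \to \widetilde{M}$ equal to $\theta_x$ on each $M_x$. For $T \in M_y$ we have, by (\ref{cocycle conjugacy}),
\[
\theta(\alpha_x(T))=\theta_{x+y}(\alpha_x(T))=\theta_x\big(\alpha_x(u_yTu_y^{*})\big)=\beta_x(\theta(T)).
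\]
Moreover $\beta_x(S)e(0)=\Gamma(\widetilde{V}_x)Se(0)$ for every Weyl operator $S$, and so, by normality, for every $S$. Together these give
\begin{equation}
\label{equivariance}
\theta(W(V_xf))e(0)=\Gamma(\widetilde{V}_x)\,\theta(W(f))e(0) \qquad (f \in \cld,\ x \in P).
\end{equation}

Since $\widetilde{\omega}$ is factorisable and $\theta$ maps each $M_x$ normally onto $\widetilde{M}_x$, the state $\varphi=\widetilde{\omega} \circ \theta$ is factorisable. Let $\chi$ be its character, given by Proposition \ref{factorisable}. Taking the inner product of (\ref{equivariance}) with $e(0)$ shows that $\chi(V_xf)=\chi(f)$. Define
\begin{equation}
\label{definition of Z}
Z\,W(f)e(0)=\overline{\chi(f)}\;\theta(W(f))e(0) \qquad (f \in \cld).
\end{equation}
This assignment preserves inner products. Indeed, $W(f)^{*}W(g)$ is a scalar multiple of $W(g-f)$, so
\[
\chi(f)\overline{\chi(g)}\,\varphi\big(W(f)^{*}W(g)\big)
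=\chi(f)\overline{\chi(g)}\chi(g-f)\,\omega\big(W(f)^{*}W(g)\big)
=\omega\big(W(f)^{*}W(g)\big).
\]
As $\cld$ is dense, $Z$ extends to an isometry $\Gamma(\clh) \to \Gamma(\widetilde{\clh})$. It maps $\Gamma(\clh_x)$ onto the closure of $\theta(M_x)e(0)=\widetilde{M}_xe(0)$, which is $\Gamma(\widetilde{\clh}_x)$. These subspaces have dense union, so $Z$ is unitary, and
\[
Z\,\Gamma(E_x^{\perp})=\Gamma(\widetilde{E}_x^{\perp})\,Z.
\]
From (\ref{equivariance}) and $\chi(V_xf)=\chi(f)$ we get $Z\,\Gamma(V_x)=\Gamma(\widetilde{V}_x)\,Z$. Passing to range projections,
\[
Z\,\Gamma(E_x)=\Gamma(\widetilde{E}_x)\,Z.
\]
By Lemma \ref{one particle}, the last two displayed identities imply that $Z$ maps $\clh$ onto $\widetilde{\clh}$. On these subspaces $\Gamma(V_x)$ and $\Gamma(\widetilde{V}_x)$ act as $V_x$ and $\widetilde{V}_x$. Proposition \ref{intertwiner}, applied to the restriction of $Z$, now gives (3). \hfill $\Box$

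\end{document}
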